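\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\dt}{\Delta t}
\newcommand{\dtopt}{\Delta t_{\mathrm{opt}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nT}[1]{\Vert #1\Vert_{\cT}}
\newcommand{\nI}[1]{\Vert #1\Vert_{\infty}}

\begin{document}

\title[Local time-stepping under the optimal CFL condition]{Leapfrog based local time-stepping for the wave equation under the optimal CFL condition}
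\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit local time-stepping method should allow the global time-step that the leapfrog scheme allows on the coarse part of the mesh. For the stabilized leapfrog based (LF-LTS) method, Grote, Michel and Sauter proved optimal $L^2$ convergence uniformly in the number $p$ of local steps. Their CFL condition, like those in later work, admits only a fraction of the coarse leapfrog time-step, and this fraction tends to zero with the stabilization parameter $\nu$. We prove stability and optimal convergence up to the full coarse leapfrog time-step, on unstructured meshes and uniformly in $p$. It suffices to take $\nu=1$, or to let the local steps cover $O(\log(1/\nu))$ layers of coarse elements. Two layers are enough for the customary value $\nu=0.01$. With $O(\log(1/\Delta t))$ layers the error bound is uniform in $\nu\in[0,1]$, so that it also covers the unstabilized method of Diaz and Grote. An example shows that our relation between time-step, stabilization and overlap is sharp up to an absolute constant.
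\end{abstract}

\maketitle

\section{Introduction}

Mass-lumped finite elements combined with the leapfrog (LF) scheme give an explicit, second-order and energy conserving discretization of the wave equation. Stability requires $\dt^2\Lambda\le4$, where $\Lambda$ is the largest eigenvalue of the discrete spatial operator. On a locally refined mesh, a few small elements determine $\Lambda$. Local time integration treats these elements separately, with the aim of advancing all others with the step
\[
\dtopt:=2/\sqrt{\Lambda_\rc},
\]
where $\Lambda_\rc$ is the largest eigenvalue produced by the coarse elements alone.

One approach is to integrate the refined region implicitly, as proposed by Piperno \cite{Pip06} and Verwer \cite{Ver11} and analyzed by Hochbruck and Sturm \cite{HS16}. Another is to couple two regions through a conservative interface condition, as in the work of Collino, Fouquet and Joly \cite{CFJ03} and of Chabassier and Imperiale \cite{CI21}. Both require a linear solve in each step. The leapfrog based local time-stepping (LF-LTS) method of Diaz and Grote \cite{DG09} requires none: it takes $p$ explicit local steps per global step. Experiments showed that its admissible time-step may be well below $\dtopt$, and that it improves markedly when the local steps extend a few elements into the coarse region \cite{DG09,GM12}. We call these elements the \emph{overlap}. The first convergence proof, by Grote, Mehlin and Sauter \cite{GMS18}, needs a CFL condition that depends on the smallest elements.

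Grote, Michel and Sauter \cite{GMS21} removed this dependence by means of the damped Chebyshev polynomials of Carle, Hochbruck and Sturm \cite{CHS20}, with a parameter $0<\nu\le1/2$. Their main result \cite[Theorem 3.11]{GMS21} is an $L^2$ error bound of order $h^{m+1}+\dt^2$ for elements of degree $m$. Its constant grows like $1/\nu$, and its CFL condition implies
\begin{equation}\label{oldCFL}
\dt^2\Lambda_\rc\le\frac{\nu}{4(1+\nu)}.
\end{equation}
For $\nu=0.01$ this means $\dt<0.025\,\dtopt$, although the computations in \cite{GMS21} remain stable up to $0.997\,\dtopt$. The analysis was extended in \cite{GMS24} to sources sampled at the local steps.

Carle and Hochbruck found the same stabilization independently and analyzed it for semilinear ODEs \cite{CH22} and for discontinuous Galerkin discretizations \cite{CH24}. Hochbruck and Scheifinger \cite{HS25} treated Friedrichs' systems. For the explicit methods in these papers, too, the leapfrog bound on the coarse mesh is multiplied by a factor which is less than one and degenerates as $\nu\to0$. In \cite{HS25}, for instance, the factor is a lower bound for $x/P(x)-x/4$, with $P$ as in \eqref{defP} below, and is $O(\nu)$. To our knowledge, no previous analysis of the LF-LTS method reaches $\dtopt$, quantifies the effect of a wider overlap, or proves convergence for $\nu=0$ under a CFL condition independent of $p$.

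Here we do all three. Let $L\ge0$ be the number of overlap layers and $N$ the number of global steps. Let $\dt\le\dtopt$, and define $\rho\in(0,3-2\sqrt2]$ by $\dt^2\Lambda_\rc=32\rho/(1+\rho)^2$. Provided that $p$ is large enough for the fine elements, we show that the method is stable if
\begin{equation}\label{introCFL}
\min\{1,\,256\rho^{2L+2}\}\le\frac{2\nu}{1+\nu}+\frac1{N^2},
\end{equation}
and that its $L^2$ error is then of order
\[
h^{m+1}+\Big(1+\frac{\rho^{L+1}}{\nu+N^{-2}}\Big)\dt^2 .
\]
For $L\le1$ we prove somewhat more than \eqref{introCFL}. In particular, the method converges optimally for every $\dt\le\dtopt$ in each of the following cases: no overlap and $\nu=1$; one layer and $\nu\ge0.04$; two layers and $\nu\ge0.0033$; about $1.14\ln N$ layers and any $\nu\in[0,1]$. Condition \eqref{introCFL} cannot be weakened by more than a constant factor. The error bound uses four time derivatives of the solution, against eight in \cite{GMS21}. For linear elements it also applies to corner singularities on graded meshes.

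The paper is organized as follows. Section 2 describes the discretization and the overlap. In Section 3 we bound the spectrum of the LF-LTS operator, and then prove stability and the main error estimate, Theorem \ref{ThmMain}. Section 4 gives admissible parameters and the example which shows sharpness. Two appendices contain the required inequalities for polynomials.

Several of our tools come from earlier work. The block form of the LF-LTS operator and the formula for its inverse are from \cite{GMS21}. Writing the error in terms of Chebyshev polynomials follows \cite{CHS20,CH22}. Absorbing a defect that lies in the range of the discrete operator is familiar from locally implicit methods \cite{Ver11,HS16}. Bounds for quadratic forms by matching moments \cite{GolMeu10} and decay estimates by Chebyshev polynomials \cite{DMS84} are classical. Overlaps that damp interface errors also occur in domain splitting methods \cite{BM26}. Our new step is to bound the Schur complement that decides stability by a polynomial whose degree is too low to reach the small elements.

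\section{Galerkin Discretization with Local Time-Stepping and Overlap}

\subsection{The Wave Equation}

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded polyhedral Lipschitz domain. We write $(\cdot,\cdot)$ and $\Vert\cdot\Vert$ for the scalar product and norm of $L^2(\Omega)$. Let $V\subset H^1(\Omega)$ consist of the functions that vanish on the Dirichlet boundary. Let $a$ be a symmetric bilinear form on $V$ with
\begin{equation}\label{wellposed}
c_{\mathrm{coer}}\Vert v\Vert_{H^1(\Omega)}^2\le a(v,v)\le C_{\mathrm{cont}}\Vert v\Vert_{H^1(\Omega)}^2,\qquad c_{\mathrm{coer}}>0,
\end{equation}
and let $\cA:D(\cA)\to L^2(\Omega)$ be the associated self-adjoint operator. We seek $u:[0,T]\to V$ with
\begin{equation}\label{wave}
(\ddot u,w)+a(u,w)=(f,w)\quad\forall w\in V,\qquad u(0)=u_0,\quad\dot u(0)=v_0 .
\end{equation}

\subsection{Finite Elements and Mass-Lumping}

Let $\cT$ be a conforming mesh of closed simplices with maximal diameter $h$. Let $S\subset V$ be a finite element space that contains all piecewise polynomials of degree $m\ge1$ in $V$. It has a nodal basis $(b_z)_{z\in\Sigma}$, where $b_z$ is supported on the elements containing $z$, and we write $v=\sum_z v_zb_z$. We assume that $a$ is assembled from element contributions, $a=\sum_{\tau\in\cT}a_\tau$, where $a_\tau$ is symmetric and
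\[
0\le a_\tau(v,v)\le C_{\mathrm{cont}}\Vert v\Vert_{H^1(\tau)}^2 .
\]

\begin{example}
The equation $\partial_t^2u-\nabla\cdot(c^2\nabla u)=f$, with $0<c_{\min}\le c\le c_{\max}$ and a Dirichlet boundary of positive measure, fits this setting with $a_\tau(u,v)=\int_\tau c^2\nabla u\cdot\nabla v$.
\end{example}

The lumped scalar product is $(u,v)_\cT=\sum_zd_zu_zv_z$ with $d_z>0$. Its norm is assumed to satisfy
\begin{equation}\label{equiv}
C_{\mathrm{eq}}^{-1}\nT v\le\Vert v\Vert\le C_{\mathrm{eq}}\nT v\qquad\forall v\in S.
\end{equation}
Adjoints, norms and inequalities of operators on $S$ always refer to $(\cdot,\cdot)_\cT$. We define $A:S\to S$, $J:L^2(\Omega)\to S$ and the Ritz projection $R:V\to S$ by
\[
(Av,w)_\cT=a(v,w),\qquad(Jv,w)_\cT=(v,w),\qquad a(Rv,w)=a(v,w)\qquad\forall w\in S.
\]
Set $f_S:=Jf$. Given approximations $u^{(0)},v^{(0)}\in S$ of $u_0,v_0$, the semi-discrete problem is
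\begin{equation}\label{semi}
\ddot u_S+Au_S=f_S,\qquad u_S(0)=u^{(0)},\quad\dot u_S(0)=v^{(0)}.
\end{equation}

\subsection{Coarse Mesh, Fine Mesh and Overlap}

Split $\cT$ into disjoint sets $\cT_\rc$ and $\cT_\rf$ of coarse and fine elements, and put
\begin{equation}\label{defLc}
a_\rc:=\sum_{\tau\in\cT_\rc}a_\tau,\qquad\Lambda_\rc:=\max_{0\ne v\in S}\frac{a_\rc(v,v)}{\nT v^2}.
\end{equation}
If the weights $d_z$ come from a positive quadrature rule on each element, then $\Lambda_\rc$ is at most the largest eigenvalue of the problem posed on $\cT_\rc$ alone, with natural conditions on the interface. Every time-step for which the LF scheme is stable for that problem then satisfies $\dt\le\dtopt=2/\sqrt{\Lambda_\rc}$.

\begin{definition}
Let $\Sigma_0$ be the set of nodes that lie in a fine element. Let $\Sigma_{j+1}\supset\Sigma_j$ be the set of nodes that share an element with a node of $\Sigma_j$. For an \emph{overlap of $L\ge0$ layers} we set
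\[
S_\rf:=\operatorname{span}\{b_z:z\in\Sigma_L\},\qquad S_\rc:=\operatorname{span}\{b_z:z\notin\Sigma_L\}.
\]
\end{definition}

The sum $S=S_\rc\oplus S_\rf$ is orthogonal. We denote by $\Pi$ the orthogonal projection onto $S_\rf$ and put $\Lambda_\rf:=\Vert\Pi A\Pi\Vert$. The setting of \cite{GMS21} is $L=0$. An overlap changes only the set of unknowns that is flagged for local steps.

\subsection{The LF-LTS Method}

Let $T_n$ and $U_n$ be the Chebyshev polynomials of the first and second kind, with $U_{-1}=0$. Throughout, $p\ge2$ and $0\le\nu\le1$. Define
\begin{equation}\label{defP}
P(x):=2-2\,\frac{T_p(\delta-x/\omega)}{T_p(\delta)},\qquad\delta:=1+\frac\nu{p^2},\qquad\omega:=2\,\frac{T_p'(\delta)}{T_p(\delta)}.
\end{equation}
Since $P(0)=0$ and $P'(0)=1$, the functions
\[
\varphi(x):=\frac{P(x)}x,\qquad\psi(x):=\frac{1-\varphi(x)}{x}
\]
are polynomials. We also set
\[
x_{\max}:=(1+\delta)\,\omega,\qquad\eta:=\frac{2\nu}{1+\nu}\in[\nu,1].
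\]
Let $\dt=T/N$, $t_n=n\dt$, and
\[
X:=\dt^2A,\qquad\Phi:=\varphi(X\Pi),\qquad B:=\Phi X .
\]
The LF-LTS method reads
\begin{equation}\label{scheme}
\begin{aligned}
u^{(n+1)}-2u^{(n)}+u^{(n-1)}&=\dt^2\,\Phi\big(f_S(t_n)-Au^{(n)}\big),\qquad n\ge1,\\
u^{(1)}-u^{(0)}-\dt\,v^{(0)}&=\tfrac12\dt^2\,\Phi\big(f_S(0)-Au^{(0)}\big).
\end{aligned}
\end{equation}
In the notation of \cite{GMS21}, $B=\dt^2A^{S,p,\nu}$. For $f=0$, \eqref{scheme} is the method of that paper with the starting value of \cite[Remark 2.5]{GMS21}. If also $\nu=0$, it is the method of \cite{DG09}. The source is sampled once per global step, as in \cite{CH22,CH24}. Evaluated by the recursion in \cite[Section 2.4]{GMS21}, one step costs one product with $A(I-\Pi)$ and $p$ products with $A\Pi$.

\section{Stability and Convergence Analysis}

\subsection{Estimates of the LF-LTS Operator}

For $0<\lambda\le4$ define $\rho=\rho(\lambda)\in(0,1)$ by
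\begin{equation}\label{defrho}
\lambda=\frac{32\rho}{(1+\rho)^2},\qquad\text{equivalently}\qquad\frac{\rho+\rho^{-1}}2=\frac{16}\lambda-1 .
\end{equation}
Then $\lambda/32\le\rho\le3-2\sqrt2<0.172$ and $(1+\rho)^4<2$. The amount of stabilization that we need is
\begin{equation}\label{defeps}
\eps_L(\lambda):=
\begin{cases}
\big(1-\sqrt{1-\lambda/4}\,\big)^2,&L=0,\\[2pt]
\min\{1/13,\ 256\rho^{2L+2}\},&L\ge1.
\end{cases}
\end{equation}
From $\lambda/8\le1-\sqrt{1-\lambda/4}\le\lambda/4$ and $8\rho^4<1/13$ we get
\begin{equation}\label{epsbounds}
8\rho^{2L+2}\le\eps_L(\lambda)\le\min\{1,\,256\rho^{2L+2}\}\qquad\forall L\ge0.
\end{equation}
Our CFL condition is that, for some $\lambda\in(0,4]$,
\begin{subequations}\label{CFL}
\begin{align}
\dt^2\Lambda_\rf&\le x_{\max},\label{CFLa}\\
\dt^2\Lambda_\rc&\le\lambda,\label{CFLb}\\
\eps_L(\lambda)&\le\eta+N^{-2}.\label{CFLc}
\end{align}
\end{subequations}
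Condition \eqref{CFLa} can always be met by the choice of $p$. By Lemma \ref{LemCheb}, it holds if $(\dt/p)^2\Lambda_\rf\le4/(1+\nu)$. For $\lambda=4$, condition \eqref{CFLb} is $\dt\le\dtopt$.

Define $X_0:S\to S$ by $(X_0v,w)_\cT=\dt^2a_\rc(v,w)$, so that $0\le X_0\le\dt^2\Lambda_\rc$. With respect to $S_\rc\oplus S_\rf$ we write
\[
X=\begin{bmatrix}Z&Y^*\\Y&F\end{bmatrix},
\]
and we let $F_0$ be the lower right block of $X_0$. Under \eqref{CFLa}, the spectrum of $F$ lies in $(0,x_{\max}]$.

\begin{lemma}\label{LemBlock}
We have
\begin{equation}\label{PhiB}
\Phi=I-X\psi(F)\Pi,\qquad Bw=X\varphi(F)w\quad\forall w\in S_\rf,
\end{equation}
and
\begin{equation}\label{blocks}
B=\begin{bmatrix}Z-Y^*\psi(F)Y&Y^*\varphi(F)\\\varphi(F)Y&P(F)\end{bmatrix},\qquad
X_0=\begin{bmatrix}Z&Y^*\\Y&F_0\end{bmatrix}.
\end{equation}
Moreover, for polynomials $q$,
\begin{align}
q(F)Y&=q(F_0)Y&&\text{if }\deg q\le L,\label{loc1}\\
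Y^*q(F)Y&=Y^*q(F_0)Y&&\text{if }\deg q\le2L.\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
The formula for $\Phi$ follows from $\varphi(x)=1-x\psi(x)$ and $(X\Pi)^{j+1}=XF^j\Pi$. Thus $B=X-X\psi(F)\Pi X$, which gives both statements on $B$.

The self-adjoint operator $X-X_0$ involves only fine elements. It therefore annihilates every function whose coefficients vanish on $\Sigma_0$, and in particular all of $S_\rc$. This gives the block form of $X_0$.

If the coefficients of $w$ vanish on $\Sigma_{i+1}$, then those of $Xw$ vanish on $\Sigma_i$. Hence, for $v\in S_\rc$ and $0\le j\le L-1$, the coefficients of $F^jYv$ vanish on $\Sigma_{L-1-j}\supset\Sigma_0$. It follows that $F^{j+1}Yv=F_0F^jYv$, and induction gives \eqref{loc1}. For \eqref{loc2}, write $Y^*F^{i+j}Y=(F^iY)^*F^jY$ with $i,j\le L$.
\end{proof}

The next theorem is the central estimate. Its basic case is $\vartheta=1$; other values will be needed for the error analysis.

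\begin{theorem}\label{ThmSpec}
Let $0<\lambda\le4$ and $\vartheta>0$. Assume \eqref{CFLa} and
\begin{equation}\label{CFLtheta}
\dt^2\Lambda_\rc\le\vartheta\lambda,\qquad4-\eta\le\vartheta\,\big(4-\eps_L(\lambda)\big).
\end{equation}
Then $B$ is self-adjoint and $0\le B\le4\vartheta$.
\end{theorem}

\begin{proof}
\textbf{(i) Lower bound.} We have $B=X^{1/2}\varphi(X^{1/2}\Pi X^{1/2})X^{1/2}$. The nonzero eigenvalues of $X^{1/2}\Pi X^{1/2}$ are those of $F$, and $\varphi\ge0$ on $[0,x_{\max}]$ by Lemma \ref{LemCheb}. Hence $B=B^*\ge0$.

\textbf{(ii) Reduction to a Schur complement.} Put $\eps:=\eps_L(\lambda)\in(0,1]$. By Lemma \ref{LemCheb}, $P\le\overline P_{4-\eta}$ on the spectrum of $F$, where $\overline P_M$ is the truncated parabola \eqref{defPbar}. This function increases with $M$ and satisfies $\overline P_M(\vartheta x)/\vartheta=\overline P_{M/\vartheta}(x)$.

Replace $X$, $X_0$ and $P(x)$ by $X/\vartheta$, $X_0/\vartheta$ and $P(\vartheta x)/\vartheta$. This replaces $B$ by $B/\vartheta$ and leaves Lemma \ref{LemBlock} valid. It therefore suffices to deduce $B\le4$ from
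\begin{equation}\label{reduced}
0\le X_0\le\lambda,\qquad P\le\overline P_{4-\eps}\ \text{ on the spectrum of }F.
\end{equation}
Since $4-P(F)\ge\eps>0$, we may take the Schur complement of this block in $4-B$. By \eqref{blocks}, $B\le4$ holds if and only if
\begin{equation}\label{schur}
Z+Y^*g(F)Y\le4,\qquad\text{where}\quad g:=\frac{\varphi^2}{4-P}-\psi=\frac{4P}{x^2(4-P)}-\frac1x .
\end{equation}
The last expression increases with $P$. Hence $g\le g_\eps$ on the spectrum of $F$, where $g_\eps$ is defined in \eqref{defgeps} by substituting $\overline P_{4-\eps}$ for $P$.

\textbf{(iii) Upper bound for $L=0$.} The upper left block of the inequality $X_0^2\le\lambda X_0$ gives $Y^*Y\le\lambda Z-Z^2$. Lemma \ref{Lemg} gives $g_\eps\le1/(4\eps)$, and \eqref{defeps} gives $\lambda=8\sqrt\eps-4\eps$. Therefore
\[
Z+Y^*g(F)Y\le Z+\frac{\lambda Z-Z^2}{4\eps}=4-\frac{(Z-4\sqrt\eps\,)^2}{4\eps}\le4 .
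\]

\textbf{(iv) Upper bound for $L\ge1$.} Lemma \ref{LemMaj} provides a polynomial $q$ of degree at most $2L$ such that
\[
g_\eps\le\frac4\lambda\,q\ \text{ on }(0,\infty),\qquad q\ge0\ \text{ and }\ (\lambda-x)q(x)\le1\ \text{ on }[0,\lambda].
\]
For $v\in S_\rc$ we test $X_0\le\lambda$ with $v+q(F_0)Yv$ and obtain
\[
(Zv,v)_\cT+\big(\,[\,2q(F_0)-(\lambda-F_0)q(F_0)^2\,]\,Yv,\,Yv\big)_\cT\le\lambda\nT v^2 .
\]
The spectrum of $F_0$ lies in $[0,\lambda]$, where $2q-(\lambda-x)q^2\ge q$. Hence $Z+Y^*q(F_0)Y\le\lambda$. Using $Z\ge0$, $\lambda\le4$ and \eqref{loc2}, we conclude that
\[
Z+Y^*g(F)Y\le\frac4\lambda\big(Z+Y^*q(F)Y\big)=\frac4\lambda\big(Z+Y^*q(F_0)Y\big)\le4 .\qedhere
\]
\end{proof}

\begin{corollary}\label{CorEnergy}
Assume \eqref{CFLa}, \eqref{CFLb}, $\eps_L(\lambda)\le\eta$ and $f=0$. Then the discrete energy
\[
E^{n+1/2}:=\frac1{2\dt^2}\Big(\nT{u^{(n+1)}-u^{(n)}}^2+(Bu^{(n+1)},u^{(n)})_\cT\Big)
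\]
is non-negative and independent of $n$.
\end{corollary}

\begin{proof}
For conservation, test \eqref{scheme} with $u^{(n+1)}-u^{(n-1)}$. With $w_\pm=u^{(n+1)}\pm u^{(n)}$ we have $8\dt^2E^{n+1/2}=((4-B)w_-,w_-)_\cT+(Bw_+,w_+)_\cT$. This is non-negative by Theorem \ref{ThmSpec} with $\vartheta=1$.
\end{proof}

We next consider the perturbation $I-\Phi$ caused by the local steps. In \cite{GMS21} it is controlled through $B^{-1}$, at the price of a factor $1/\nu$. That factor comes from large eigenvalues of $F$, whose eigenfunctions are exponentially small at the outer edge of the overlap. We can therefore replace it by
\begin{equation}\label{defK}
K:=1+\frac{\rho^{L+1}}{\nu+N^{-2}} .
\end{equation}

\begin{lemma}\label{LemCons}
Assume \eqref{CFLa} and \eqref{CFLb}. There are linear maps $\cC,\cD:S\to S$ such that $I-\Phi=B\cC+\cD$ and, for all $\xi\in S$,
\[
\nT{\cC\xi}\le4K\nT\xi,\qquad\nT{\cD\xi}\le\dt^2\big(\nT{A\xi}+6KT^{-2}\nT\xi\big).
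\]
\end{lemma}

\begin{proof}
Let $H$ be the spectral projection of $F$ for the interval $[8,\infty)$. Since $Y$ is a block of $X_0-\lambda/2$, we have $\Vert Y\Vert\le\lambda/2\le2$. The polynomial $q(x)=T_L(2x/\lambda-1)$ satisfies $|q|\le1$ on $[0,\lambda]$. By \eqref{defrho}, it satisfies $q\ge\rho^{-L}/2$ on $[8,\infty)$. Thus \eqref{loc1} gives
\begin{equation}\label{decay}
\Vert HY\Vert\le2\rho^L\Vert q(F)Y\Vert=2\rho^L\Vert q(F_0)Y\Vert\le\lambda\rho^L\le32\rho^{L+1}.
\end{equation}
From $\Pi X\xi=F\Pi\xi+Y(I-\Pi)\xi$ we get $\Pi\xi=\xi_1+\xi_2+\xi_3$, where
\[
\xi_1:=(I-H)\Pi\xi,\qquad\xi_2:=F^{-1}H\Pi X\xi,\qquad\xi_3:=-F^{-1}HY(I-\Pi)\xi .
\]
These satisfy
\[
\nT{\xi_1}\le\nT\xi,\qquad\nT{\xi_2}\le\tfrac18\dt^2\nT{A\xi},\qquad\nT{\xi_3}\le4\rho^{L+1}\nT\xi .
\]
Put $\xi_4:=(P(F)+N^{-2})^{-1}\xi_3$. By Lemma \ref{LemCheb}, $P\ge\nu$ on $[8,x_{\max}]$, so $\nT{\xi_4}\le4(K-1)\nT\xi$. Define
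\[
\cC\xi:=(\psi/\varphi)(F)\,\xi_1+F\psi(F)\,\xi_4,\qquad\cD\xi:=X\psi(F)\big(\xi_2+N^{-2}\xi_4\big),
\]
where $\psi/\varphi$ is evaluated only on the spectrum below $8$. By \eqref{PhiB},
\[
B\cC\xi+\cD\xi=X\psi(F)\big(\xi_1+P(F)\xi_4+\xi_2+N^{-2}\xi_4\big)=X\psi(F)\Pi\xi=(I-\Phi)\xi .
\]
Lemma \ref{LemCheb} gives $0\le\psi/\varphi\le4$ on $[0,8]$, and $0\le x\psi\le1$ and $\psi\le1/6$ on $[0,x_{\max}]$. The bound for $\cC$ follows. For $\cD$, use $N^{-2}=\dt^2/T^2$ and
\[
\Vert X\psi(F)\Pi\Vert\le\Vert F\psi(F)\Vert+\Vert Y\Vert\,\Vert\psi(F)\Vert\le4/3.\qedhere
\]
\end{proof}

\subsection{Error equation and estimates}

Assume \eqref{CFL}. We compare $u^{(n)}$ with a function $y\in W^{2,\infty}(0,T;S)$ for which
\begin{equation}\label{defxi}
\xi:=f_S-Ay\in W^{2,\infty}(0,T;S).
\end{equation}
Set
\[
\tilde y:=y-\dt^2\cC\xi,\qquad e^{(n)}:=u^{(n)}-\tilde y(t_n),\qquad Q:=I-B/2 .
\]
Lemma \ref{LemCons} yields
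\begin{equation}\label{cancel}
\dt^2\Phi f_S-B\tilde y=\dt^2(\Phi+B\cC)\xi=\dt^2(\xi-\cD\xi).
\end{equation}
With the hat functions $\chi_n(t):=\max\{0,1-|t-t_n|/\dt\}$, define
\begin{equation}\label{defect}
d^{(n)}:=\int_0^T\chi_n(t)\,\big(\partial_t^2\tilde y(t)-\xi(t_n)+\cD\xi(t_n)\big)\,dt,\qquad0\le n<N.
\end{equation}
By Taylor's formula, $\dt\int_0^T\chi_n\partial_t^2\tilde y\,dt$ equals $\tilde y(t_{n+1})-2\tilde y(t_n)+\tilde y(t_{n-1})$ for $n\ge1$. For $n=0$ it equals $\tilde y(t_1)-\tilde y(0)-\dt\,\partial_t\tilde y(0)$. Hence \eqref{scheme} and \eqref{cancel} give
\begin{align*}
e^{(1)}-Qe^{(0)}&=\dt\,\big(v^{(0)}-\partial_t\tilde y(0)\big)-\dt\,d^{(0)},\\
e^{(n+1)}-2Qe^{(n)}+e^{(n-1)}&=-\dt\,d^{(n)},\qquad n\ge1 .
\end{align*}
The Chebyshev recursion shows that the solution is
\begin{equation}\label{errrep}
e^{(n)}=T_n(Q)e^{(0)}+\dt\,U_{n-1}(Q)\big(v^{(0)}-\partial_t\tilde y(0)\big)-\dt\sum_{k=0}^{n-1}U_{n-1-k}(Q)\,d^{(k)}.
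\end{equation}

\subsubsection{Stability}

For $f=0$ we have likewise $u^{(n)}=T_n(Q)u^{(0)}+\dt\,U_{n-1}(Q)v^{(0)}$, so stability amounts to bounds for these two operators. We call the CFL condition \eqref{CFL} \emph{strict} if \eqref{CFLtheta} also holds for some $\vartheta<1$; this forces $\eta>0$. We put $\Theta:=T$ in general, and in the strict case
\begin{equation}\label{defTheta}
\Theta:=\min\{T,C_*\},\qquad C_*^2:=\frac1{1-\vartheta}\Big(\frac{C_{\mathrm{eq}}^2}{c_{\mathrm{coer}}}+\frac{4\dt^2}\eta\Big).
\end{equation}

\begin{theorem}[Stability]\label{ThmStab}
Under \eqref{CFL},
\[
\Vert T_n(Q)\Vert\le2,\qquad\dt\,\Vert U_{n-1}(Q)\Vert\le2\Theta,\qquad0\le n\le N.
\]
\end{theorem}

\begin{proof}
Since $4-\eps_L(\lambda)\ge3$, condition \eqref{CFL} implies \eqref{CFLtheta} with $\vartheta=1+1/(3N^2)$. By Theorem \ref{ThmSpec}, the spectrum of $Q$ lies in $[-\cosh\gamma,1]$, where $\cosh\gamma=1+2/(3N^2)$ and thus $N\gamma\le2/\sqrt3$. On this interval, $|T_n|\le\cosh(n\gamma)$ and $|U_{n-1}|\le n\cosh(n\gamma)$. As $\cosh(2/\sqrt3)<2$, the claim follows with $\Theta=T$.

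In the strict case, $\varphi>0$ on $[0,x_{\max}]$ by Lemma \ref{LemCheb}, and \eqref{PhiB} gives
\[
B\big(X^{-1}+(\psi/\varphi)(F)\Pi\big)=\Phi+X\psi(F)\Pi=I .
\]
We have $0\le\psi/\varphi\le4$ on $[0,8]$ and $0\le\psi/\varphi\le1/P\le1/\eta$ on $[8,x_{\max}]$. Together with \eqref{wellposed} and \eqref{equiv}, this shows that $\dt^2\Vert B^{-1}\Vert\le(1-\vartheta)C_*^2$. Write an eigenvalue $b\in(0,4\vartheta]$ of $B$ as $b=2-2\cos\alpha$. Then
\[
\sin^2\alpha=b\,(1-b/4)\ge(1-\vartheta)\,b\ge\dt^2/C_*^2,
\]
and the claim follows from $|U_{n-1}(\cos\alpha)|\le1/|\sin\alpha|$.
\end{proof}

\subsubsection{Error Estimates}

We first bound the error of the time discretization. Let $\nI\cdot$ denote the norm of $L^\infty(0,T;S)$ induced by $\nT\cdot$.

\begin{theorem}\label{ThmTime}
Assume \eqref{CFL}, and let $y$ and $\xi$ be as in \eqref{defxi}. Then
\begin{equation}\label{abstract}
\begin{aligned}
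\max_{n\le N}\nT{u^{(n)}-y(t_n)}\le{}&C_0\big(\nT{u^{(0)}-y(0)}+\Theta\nT{v^{(0)}-\dot y(0)}+\Theta T\nI{\ddot y-\xi}\big)\\
&+C_0(1+\Theta T)K\dt^2\big(\nI\xi+\nI{\dot\xi}+\nI{\ddot\xi}+\nI{A\xi}\big)
\end{aligned}
\end{equation}
with an absolute constant $C_0$. In particular, if $f\in W^{2,\infty}(0,T;L^2(\Omega))$, the solution of \eqref{semi} satisfies
\begin{equation}\label{timeerr}
\max_{n\le N}\nT{u^{(n)}-u_S(t_n)}\le2C_0(1+\Theta T)K\dt^2\Big(\sum_{j=2}^4\nI{\partial_t^ju_S}+\nI{\ddot f_S}\Big).
\end{equation}
\end{theorem}

\begin{proof}
The bracket in \eqref{defect} equals
\[
(\ddot y-\xi)(t)-\dt^2\cC\ddot\xi(t)+\cD\xi(t_n)+\big(\xi(t)-\xi(t_n)\big).
\]
For $n\ge1$, the last term contributes at most $\dt^3\nI{\ddot\xi}/12$ to $\nT{d^{(n)}}$, because $\chi_n$ is symmetric about $t_n$. For $n=0$ it contributes at most $\dt^2\nI{\dot\xi}/6$. By Lemma \ref{LemCons},
\[
\sum_{k=0}^{N-1}\nT{d^{(k)}}\le T\nI{\ddot y-\xi}+\dt^2\Big(5KT\nI{\ddot\xi}+T\nI{A\xi}+\frac{6K}T\nI\xi+\nI{\dot\xi}\Big).
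\]
Insert this into \eqref{errrep} and apply Theorem \ref{ThmStab}. To pass from $\tilde y$ to $y$, use $\nI{\partial_t^j(\tilde y-y)}\le4K\dt^2\nI{\partial_t^j\xi}$ for $j=0,1$. Since $\Theta\le T$, and hence $\Theta\le1+\Theta T$, we obtain \eqref{abstract}.

For $y=u_S$ we have $\xi=\ddot u_S$ and $A\xi=\ddot f_S-\partial_t^4u_S$, which gives \eqref{timeerr}.
\end{proof}

Estimate \eqref{timeerr} can be combined with any error bound for the semi-discrete problem. A different choice of $y$ gives a direct proof that needs less regularity. The effect of mass-lumping is measured by $\cE:=A^{-1}(J-R):V\to S$, that is,
\begin{equation}\label{defE}
a(\cE v,w)=(v,w)-(Rv,w)_\cT\qquad\forall w\in S.
\end{equation}
We suppose that $\cV\subset V$ is a Hilbert space such that
\begin{equation}\label{approx}
\Vert v\Vert_{H^1(\Omega)}\le C_{\mathrm{app}}\Vert v\Vert_\cV,\qquad
\Vert v-Rv\Vert+\Vert\cE v\Vert\le C_{\mathrm{app}}h^{m+1}\Vert v\Vert_\cV\qquad\forall v\in\cV.
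\end{equation}
This concerns only the elliptic problem. The next lemma verifies it in two standard situations, by arguments as in \cite{BD76}. We write $\Vert\cdot\Vert_{j,\cT}$ for the broken $H^j$ norm.

\begin{lemma}\label{LemApprox}
\textup{(i)} Suppose that $\Vert v\Vert_{H^2(\Omega)}\le C\Vert\cA v\Vert$ on $D(\cA)$. Suppose also that an interpolation operator $r_S$ and the lumped scalar product satisfy the usual estimates (see \cite{CJRT01} for the second)
\begin{align*}
\Vert v-r_Sv\Vert_{j,\cT}&\le Ch^{s-j}\Vert v\Vert_{H^s(\Omega)},&&2\le s\le m+1,\ 0\le j\le s,\\
|(\chi,w)-(\chi,w)_\cT|&\le Ch^{m-1+j}\Vert\chi\Vert_{m+1,\cT}\Vert w\Vert_{j,\cT},&&j=1,2,
\end{align*}
for $v\in H^s(\Omega)\cap V$ and $\chi,w\in S$. Then \eqref{approx} holds with $\cV=H^{m+1}(\Omega)\cap V$.

\textup{(ii)} Let $S$ consist of piecewise linear functions, with vertex quadrature. Suppose that
\begin{equation}\label{graded}
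\inf_{\chi\in S}\Vert v-\chi\Vert_{H^1(\Omega)}\le Ch\Vert\cA v\Vert\qquad\forall v\in D(\cA).
\end{equation}
Then \eqref{approx} holds with $m=1$ and $\cV=D(\cA)$.
\end{lemma}

\begin{proof}
In both cases the bound for $v-Rv$ is the Aubin--Nitsche estimate.

(i) With $\chi=r_Sv$, the right-hand side of \eqref{defE} equals
\[
(v-\chi,w)+\big[(\chi,w)-(\chi,w)_\cT\big]+(\chi-Rv,w)_\cT .
\]
It is therefore bounded by $Ch^{m-1+j}\Vert v\Vert_\cV\Vert w\Vert_{j,\cT}$ for $j=1,2$. Taking $j=1$ and $w=\cE v$ gives $\Vert\cE v\Vert_{H^1(\Omega)}\le Ch^m\Vert v\Vert_\cV$. With $\zeta=\cA^{-1}\cE v$, the case $j=2$ then gives
\[
\Vert\cE v\Vert^2=a(\cE v,\zeta-r_S\zeta)+a(\cE v,r_S\zeta)\le Ch^{m+1}\Vert v\Vert_\cV\Vert\cE v\Vert .
\]

(ii) Vertex quadrature satisfies $|(\chi,w)-(\chi,w)_\cT|\le Ch^2\Vert\nabla\chi\Vert\,\Vert\nabla w\Vert$ on $S$, since on each element it is exact when one factor is constant. Taking $\chi=Rv$ and $w=\cE v$ in \eqref{defE} gives $\Vert\cE v\Vert_{H^1(\Omega)}\le Ch^2\Vert\cA v\Vert$.
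\end{proof}

\begin{theorem}\label{ThmMain}
Let $p\ge2$, $0\le\nu\le1$ and $L\ge0$, and assume \eqref{CFL} and \eqref{approx}. Let $f\in W^{2,\infty}(0,T;L^2(\Omega))$, and let the solution of \eqref{wave} satisfy $u\in W^{4,\infty}(0,T;\cV)$. Let the initial values satisfy
\[
\Vert u_0-u^{(0)}\Vert\le C_{\mathrm{app}}h^{m+1}\Vert u_0\Vert_\cV,\qquad\Vert v_0-v^{(0)}\Vert\le C_{\mathrm{app}}h^{m+1}\Vert v_0\Vert_\cV .
\]
Then the LF-LTS solution \eqref{scheme} satisfies
\[
\max_{n\le N}\Vert u(t_n)-u^{(n)}\Vert\le C\,(1+\Theta T)\big(h^{m+1}+K\dt^2\big)\Big(\Vert u\Vert_{W^{4,\infty}(0,T;\cV)}+\Vert\ddot f\Vert_{L^\infty(0,T;L^2(\Omega))}\Big).
\]
Here $K$ is given by \eqref{defK}, and $C$ depends only on $c_{\mathrm{coer}}$, $C_{\mathrm{cont}}$, $C_{\mathrm{eq}}$ and $C_{\mathrm{app}}$. In general $\Theta=T$. Under the strict CFL condition, $\Theta\le C_*$ independently of $T$.
\end{theorem}

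\begin{proof}
Equation \eqref{wave} gives $ARu=J(f-\ddot u)$. Choose $y:=Ru+\cE\ddot u$. Then
\[
Ay=J(f-\ddot u)+(J-R)\ddot u=f_S-R\ddot u,
\]
and consequently
\[
\xi=R\ddot u,\qquad\ddot y-\xi=\cE\,\partial_t^4u,\qquad A\xi=J(\ddot f-\partial_t^4u).
\]
By \eqref{approx}, the $L^2$ norms of $u-y$, $\dot u-\dot y$ and $\ddot y-\xi$ are at most $Ch^{m+1}\Vert u\Vert_{W^{4,\infty}(0,T;\cV)}$, uniformly in time. With the assumption on the initial values, this bounds the first line of \eqref{abstract}. For the second line, use $\nT{Rv}\le C\Vert v\Vert_\cV$ and $\nT{Jv}\le C_{\mathrm{eq}}\Vert v\Vert$. The claim follows from \eqref{equiv} and the triangle inequality.
\end{proof}

\begin{remark}
The CFL condition of \cite[Theorem 3.11]{GMS21} is
\[
\Big(3+\frac{C_{\mathrm{cont}}}{c_{\mathrm{coer}}}\Big)\,\dt^2\,\overline\Lambda\le\frac\eta2,\qquad\overline\Lambda:=C_{\mathrm{cont}}C_{\mathrm{inv}}^2h^{-2},
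\]
where $C_{\mathrm{inv}}$ is the constant of the inverse inequalities in \cite[Lemma 3.1]{GMS21}. These give $\Lambda_\rc\le\overline\Lambda$ and $\Lambda_\rf\le p^2\overline\Lambda$. The condition therefore implies \eqref{CFLa} and $\dt^2\Lambda_\rc\le\eta/8$, which is \eqref{oldCFL}. Hence it implies our strict condition with $L=0$, $\lambda=\eta/4$ and $\vartheta=1-\eta/8$. In that range, Theorem \ref{ThmMain} retains the linear growth in $T$ of \cite{GMS21}. Moreover, \eqref{epsbounds} and \eqref{CFLc} always give $K\le1+\frac12(\nu+N^{-2})^{-1/2}$.
\end{remark}

\begin{remark}
For the Dirichlet Laplacian on a polygon with reentrant corners, \eqref{graded} holds on suitably graded meshes \cite{BKP79}; see \cite{MS15} for the semi-discrete wave equation. Theorem \ref{ThmMain} then gives the rate $h^2+K\dt^2$ for solutions that do not lie in $H^2(\Omega)$. Second-order convergence on such meshes was observed in \cite[Section 4.3]{GMS21}, outside the hypotheses of the theorem proved there.
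\end{remark}

\section{Admissible parameters and sharpness}

\subsection{Convergence up to the optimal time-step}

\begin{corollary}\label{CorOpt}
Let $\dt\le\dtopt$, and let $p\ge2$ satisfy $(\dt/p)^2\Lambda_\rf\le4/(1+\nu)$. Then \eqref{CFL} holds with $\lambda=4$ in each of the following cases.
\begin{enumerate}
\item The pair $(L,\nu)$ is as in Table \ref{Tab}. Then $K\le10$ and $0\le B\le4$.
\item $\nu\in[0,1]$ is arbitrary, $L\ge3$, and $(3+2\sqrt2)^{L+1}\ge(\nu+N^{-2})^{-1}$. Then $K\le2$.
\end{enumerate}
In both cases, under the remaining assumptions of Theorem \ref{ThmMain}, the error is $O(h^{m+1}+\dt^2)$ uniformly in $p$, $\nu$ and $L$.
\end{corollary}

\begin{table}[ht]
\centering
\caption{Stabilization that suffices for all $\dt\le\dtopt$.}\label{Tab}
\begin{tabular}{c||c|c|c|c}
$L$&$0$&$1$&$2$&$3$\\\hline
\rule{0pt}{12pt}$\eps_L(4)\le$&$1$&$1/13$&$6.54\cdot10^{-3}$&$1.93\cdot10^{-4}$\\
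$\nu\ge$&$1$&$0.04$&$0.0033$&$10^{-4}$
\end{tabular}
\end{table}

\begin{proof}
Here $\rho=3-2\sqrt2$. In case (1), evaluating \eqref{defeps} and \eqref{defK} gives $\eps_L(4)\le\eta$ and $K\le10$, and Theorem \ref{ThmSpec} applies with $\vartheta=1$. In case (2), $\rho^{L+1}\le\nu+N^{-2}$, so $K\le2$. Since $256\rho^4<1$, we also have $\eps_L(4)\le\rho^{L+1}\le\eta+N^{-2}$.
\end{proof}

For the unstabilized method, case (2) holds if $L\ge3$ and $L+1\ge1.14\ln N$. Ten layers thus suffice for $N=10^4$. Without overlap, \eqref{CFLb} and \eqref{CFLc} hold whenever $\nu>0$ and
\[
\dt^2\Lambda_\rc\le4\sqrt\eta\,(2-\sqrt\eta\,).
\]
For $\nu=0.01$ this allows $\dt=0.51\,\dtopt$, about twenty times the step permitted by \eqref{oldCFL}. A restriction of order $\sqrt\nu$ for small $\nu$ already appears in \cite{CH22}. The bound above also reaches the leapfrog value $4$, at $\nu=1$.

\subsection{Sharpness of the CFL condition}

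Let $\Omega=(0,1)$, $V=H_0^1(\Omega)$ and $a(u,v)=(u',v')$, with lumped linear elements. For $0<\theta\le1$ and an integer $\ell\ge L+3$, let $h=1/(\ell+\theta)$. The mesh points are $0$ and $z_j=(\theta+j)h$, $0\le j\le\ell$. The only fine element is $[0,\theta h]$, so $\Sigma_L=\{z_0,\dots,z_L\}$. The inequality $(\alpha-\beta)^2\le2\alpha^2+2\beta^2$ gives $\Lambda_\rc\le4/h^2$.

The bound $\dt^2\Lambda_\rc\le4$ cannot be relaxed for any $p$, $\nu$ or $L$. Indeed, if $v$ vanishes on $\Sigma_{L+1}$, then $\Pi Xv=0$ and so $Bv=Xv$. Maximizing the Rayleigh quotient over such $v$ gives
\[
\lambda_{\max}(B)\ge\dt^2\Lambda_\rc\cos^2\frac\pi{2(\ell-L-1)},
\]
and the cosine tends to one as $h\to0$. The next result concerns \eqref{CFLc}.

\begin{theorem}\label{ThmSharp}
Let $p=2$, $L\ge0$, $0<\lambda\le4$ and $0\le\nu\le\frac12\rho^{2L+2}$. There is $\theta\in(0,1)$ with the following property. For every $\ell\ge L+3$, the step $\dt=\sqrt\lambda\,h/2$ satisfies \eqref{CFLa} and \eqref{CFLb}, but
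\[
\lambda_{\max}(B)\ge4+\tfrac12\rho^{2L+2},\qquad\Vert T_n(Q)\Vert\ge\tfrac12\exp\big(\tfrac12n\rho^{L+1}\big)\quad\forall n\ge0 .
\]
\end{theorem}

\begin{proof}
Condition \eqref{CFLb} follows from $\Lambda_\rc\le4/h^2$. Put $\sigma:=\rho^{2L+2}<0.03$. For $p=2$ we have $P(x)=x-x^2/(4M)$, where $M=2+2/T_2(\delta)$ and $T_2(\delta)=1+\nu+\nu^2/8$. Thus $0\le4-M\le2\nu\le\sigma$.

The matrix of $F$ does not depend on $\ell$ and depends continuously on $\theta$. For $\theta=1$ its eigenvalues are at most $\lambda<2M$. Its first diagonal entry is $\lambda/(2\theta)$, which is unbounded as $\theta\to0$. Hence we can choose $\theta\in(0,1)$ with $\lambda_{\max}(F)=2M$. Since $2M\le8\le x_{\max}$, condition \eqref{CFLa} holds.

Let $w\in S_\rf$ be a corresponding eigenfunction, with nodal values $w_j$. Then $w_{L+1}=0$ and
\[
\tfrac\lambda4\,(2w_j-w_{j-1}-w_{j+1})=2Mw_j,\qquad1\le j\le L .
\]
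We may therefore normalize $w_L=1$. By \eqref{defrho},
\[
|w_{L-k}|=U_k(4M/\lambda-1)\le U_k(16/\lambda-1)\le\frac{\rho^{-k}}{1-\rho^2},\qquad0\le k\le L.
\]
All weights $d_z$ are at most $h$, so $\nT w^2\le h\rho^{-2L}(1-\rho^2)^{-3}$.

Let $v=b_{z_{L+1}}$. Then $v$ is orthogonal to $w$, $\nT v^2=h$, and $(Xw,v)_\cT=-\lambda h/4$. Since $\varphi(2M)=1/2$, \eqref{PhiB} gives $Bw=Xw/2$. Thus $(Bw,w)_\cT=M\nT w^2$ and
\[
\frac{(Bw,v)_\cT^2}{\nT w^2\nT v^2}\ge\frac{\lambda^2}{64}\,\rho^{2L}(1-\rho^2)^3=16\,\frac{(1-\rho)^3}{1+\rho}\,\sigma\ge7\sigma .
\]
Let $b=\lambda_{\max}(B)$. The Cauchy--Schwarz inequality for $b-B\ge0$, together with $(Bv,v)_\cT\ge0$, gives $b(b-M)\ge7\sigma$. If $b<4+\sigma/2$, the left-hand side would be less than $4.02\cdot1.5\,\sigma<7\sigma$. Hence $b\ge4+\sigma/2$.

It follows that $Q$ has an eigenvalue $-\cosh\gamma\le-1-\sigma/4$, with $\gamma>0$. Then $\mathrm e^\gamma\ge1+\sqrt{\sigma/2}\ge\exp(\sqrt\sigma/2)$, and $\Vert T_n(Q)\Vert\ge\cosh(n\gamma)\ge\frac12\mathrm e^{n\gamma}$.
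\end{proof}

Suppose that $\rho^{2L+2}\ge\kappa^2(\eta+N^{-2})$ for some $\kappa\ge2$. By Theorem \ref{ThmSharp}, $N$ steps can then amplify the initial value by $\frac12\mathrm e^{\kappa/2}$. If instead $256\rho^{2L+2}\le\eta+N^{-2}$, Theorem \ref{ThmStab} bounds the amplification by $2$. As a condition for all meshes and all $p$, \eqref{CFLc} is therefore sharp up to an absolute constant, for every $L$ and $\lambda$. In particular, the logarithmic overlaps in Corollary \ref{CorOpt} cannot be avoided. For $\nu=0$ and fixed $L$, the instability is exponential, and by continuity it persists on an open interval of time-steps.

\section{Concluding remarks}

The LF-LTS method can be run with the leapfrog time-step of the coarse mesh, and it then converges optimally in $L^2$, uniformly in the number of local steps. Stabilization and overlap can be traded against each other. At $\dt=\dtopt$, each layer beyond the second reduces the required $\nu$ by a factor of about $(3+2\sqrt2)^2\approx34$. With $O(\log N)$ layers, no stabilization is needed.

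The spectral bound of Theorem \ref{ThmSpec} does not involve the source, so it also applies to the variant in \cite{GMS24}. Our error estimates are stated only for sources sampled at the global steps, and we have not treated the $H^1$ norm, where order reduction can occur \cite{CI21,GMS24}. When the CFL condition is not strict, our bound grows like $T^2$ rather than $T$. The lower bound is proved for $p=2$, and we do not claim that the numerical constants in \eqref{defeps} are the best possible.

\appendix

\section{Estimates for Chebyshev Polynomials}

For $M>0$ define the truncated parabola
\begin{equation}\label{defPbar}
\overline P_M(x):=\begin{cases}x-x^2/(4M),&0\le x\le2M,\\M,&x\ge2M.\end{cases}
\end{equation}
Bounds similar to (i)--(iii) below can be found in \cite{CHS20,GMS21}. We include proofs because we need them for all $\nu\in[0,1]$.

\begin{lemma}\label{LemCheb}
Let $p\ge2$ and $0\le\nu\le1$. Then:
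\begin{enumerate}
\item[(i)] $2p^2/(1+\nu)\le\omega\le2p^2$, and hence $x_{\max}\ge4p^2/(1+\nu)\ge8$;
\item[(ii)] $0\le\varphi\le1$ and $0\le\psi\le(1+\nu)/12$ on $[0,x_{\max}]$;
\item[(iii)] $P\ge\eta$ on $[2,x_{\max}]$, and $\varphi\ge1/20$ on $[0,8]$;
\item[(iv)] $P\le\overline P_{4-\eta}$ on $[0,x_{\max}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following standard facts \cite{Riv90}. One has $T_p(1)=1$, $T_p'(1)=p^2$ and $T_p''(1)=p^2(p^2-1)/3$. Each derivative $T_p^{(j)}$, $j\ge0$, is bounded in modulus by $T_p^{(j)}(1)$ on $[-1,1]$ and is nondecreasing on $[1,\infty)$. The zeros of successive derivatives lie in $(-1,1)$ and interlace. In particular, $T_p'/T_p$ and $T_p''/T_p'$ decrease on $[1,\infty)$. For $x\in[0,x_{\max}]$, the argument $\delta-x/\omega$ lies in $[-1,\delta]$.

(i) The upper bound follows from the monotonicity of $T_p'/T_p$. Convexity of $T_p$ on $[1,\delta]$ and $T_p'(\delta)\ge p^2$ give
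\begin{equation}\label{Tdelta}
1+\nu\le T_p(\delta)\le1+\frac\nu{p^2}T_p'(\delta)\le\frac{1+\nu}{p^2}\,T_p'(\delta),
\end{equation}
which contains the lower bound.

(ii) We have $P\ge0$ and $P'(x)=T_p'(\delta-x/\omega)/T_p'(\delta)\le1$. Hence $0\le\varphi\le1$ and $\psi\ge0$. Furthermore,
\begin{equation}\label{psiint}
\psi(x)=-\int_0^1(1-t)P''(tx)\,dt,\qquad|P''|\le\frac{T_p''(\delta)}{\omega T_p'(\delta)}\le\frac{p^2}{3\omega}\le\frac{1+\nu}6 .
\end{equation}

(iii) For $x\ge2\ge\omega(\delta-1)$, the argument of $T_p$ lies in $[-1,1]$. Thus $P(x)\ge2-2/T_p(\delta)\ge\eta$ by \eqref{Tdelta}. If $\nu\le1/4$, then $\varphi=1-x\psi\ge1/6$ on $[0,8]$. If $\nu\ge1/4$, then $\varphi\ge2/3$ on $[0,2]$ and $\varphi\ge\eta/8\ge1/20$ on $[2,8]$.

(iv) The maximum of $P$ on $[0,x_{\max}]$ is $M:=2+2/T_p(\delta)\le4-\eta$. It is attained at $x_1:=\omega(\delta-\cos(\pi/p))$. Since $\cos(\pi/p)$ is the largest zero of $T_p'$, we have $P'''\ge0$ on $[0,x_1]$. Thus $P'$ is convex there, with $P'(0)=1$ and $P'(x_1)=0$. Integration gives $M\le x_1/2$. By \eqref{psiint}, $\psi$ is nonincreasing on $[0,x_1]$. For $x\le2M$ we therefore have
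\[
\psi(x)\ge\psi(2M)=\frac{2M-P(2M)}{4M^2}\ge\frac1{4M}.
\]
As $P=x-x^2\psi$, this proves $P\le\overline P_M\le\overline P_{4-\eta}$.
\end{proof}

\section{Polynomial majorants}

For $0<\eps\le1$ and $x>0$ let
\begin{equation}\label{defgeps}
g_\eps(x):=\frac{4\overline P_{4-\eps}(x)}{x^2\big(4-\overline P_{4-\eps}(x)\big)}-\frac1x .
\end{equation}
For $x<8$, the same expression with $\overline P_4$ in place of $\overline P_{4-\eps}$ equals
\[
G(x):=\frac{12-x}{(8-x)^2}>0 .
\]

\begin{lemma}\label{Lemg}
Let $x_*:=8-4\sqrt\eps$. For all $x>0$,
\[
g_\eps(x)\le\frac1{4\eps}\qquad\text{and}\qquad g_\eps(x)\le G(\min\{x,x_*\}).
\]
\end{lemma}

\begin{proof}
For $c>0$, the function $c/x^2-1/x$ decreases on $(0,c]$ and is negative beyond $c$. So if it is positive at some point, its value there bounds it at all larger $x$.

Let $M=4-\eps$. For $x\le2M$ put $t=4M-4-x>0$. Then
\[
g_\eps(x)=\frac{4M-4-x}{x^2-4Mx+16M}=\frac t{(t-4)^2+4\eps t}\in\Big(0,\frac1{4\eps}\Big].
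\]
For $x\ge2M$ we have $g_\eps(x)=4M/(\eps x^2)-1/x\le g_\eps(2M)$. This proves the first bound.

For $x\le x_*$, the second bound follows from $\overline P_M\le\overline P_4$. For $x\ge x_*$ we use $\overline P_M\le M=\overline P_4(x_*)$. This gives $g_\eps(x)\le4M/(\eps x^2)-1/x$, and the right-hand side equals $G(x_*)>0$ at $x_*$.
\end{proof}

\begin{lemma}\label{LemMaj}
Let $L\ge1$, $0<\lambda\le4$ and $\eps=\eps_L(\lambda)$. There is a polynomial $q$ of degree at most $2L$ such that
\[
g_\eps\le\frac4\lambda\,q\ \text{ on }(0,\infty),\qquad q\ge0\ \text{ and }\ (\lambda-x)q(x)\le1\ \text{ on }[0,\lambda].
\]
\end{lemma}

\begin{proof}
We prove the statement for each of the two values in the minimum \eqref{defeps}. For $\eps=1/13$ it suffices to take $L=1$ and $\lambda=4$, because the same $q$ then serves for all $L\ge1$ and $\lambda\le4$. Write $s:=4\sqrt\eps$ and $x_*=8-s$. In all cases $s<2$, so $x_*>6$.

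\textbf{(i) Reduction to one point.} On $[0,8)$ define
\[
W(x):=1+\frac\lambda4(x-\lambda)G(x)=\Big(1-\frac\lambda4\Big)\Big(1+\frac\lambda{8-x}\Big)+\frac{\lambda(8-\lambda)}{(8-x)^2}.
\]
This function is increasing, and it is log-convex as a sum of log-convex functions. It satisfies $W(\lambda)=1$ and
\[
\mu:=W(0)=1-3\lambda^2/64\in[1/4,1).
\]
Suppose that $0<b<\lambda$ and that $w$ is a polynomial of degree $2L+1$, with all its zeros in $[0,b]$, such that
\begin{equation}\label{wcond}
0\le w\le\mu\ \text{ on }[0,b],\qquad w(\lambda)=1,\qquad w(x_*)\ge W(x_*).
\end{equation}
On $(b,8)$ the polynomial $w$ is positive and log-concave, so $\log(w/W)$ is concave. This function vanishes at $\lambda$ and is non-negative at $x_*$. It is therefore non-negative on $[\lambda,x_*]$ and non-positive on $(b,\lambda]$. On $[0,b]$ we have $w\le\mu\le W$. Thus the polynomial
\[
q(x):=\frac{w(x)-1}{x-\lambda}
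\]
satisfies
\[
q-\frac\lambda4G=\frac{w-W}{x-\lambda}\ge0\qquad\text{on }[0,x_*].
\]
Since $w$ is convex on $[\lambda,\infty)$, $q$ is nondecreasing there. Lemma \ref{Lemg} now gives $g_\eps\le4q/\lambda$ on $(0,\infty)$. On $[0,\lambda]$ we have $q\ge\lambda G/4>0$ and $(\lambda-x)q=1-w\le1$. It remains to construct $w$.

\textbf{(ii) A bound for $W(x_*)$.} Let $\eps=256\rho^{2L+2}$. By \eqref{defrho},
\[
s=64\rho^{L+1}\le64\rho^2=\frac{\lambda^2(1+\rho)^4}{16}\le\frac{\lambda^2}8\le\frac\lambda2 .
\]
Using also $\lambda(1-\lambda/4)\le1$, we find
\begin{equation}\label{Wbound}
s^2W(x_*)=\Big(1-\frac\lambda4\Big)s(s+\lambda)+\lambda(8-\lambda)\le\frac{3\lambda^2}{16}+\lambda(8-\lambda)\le\lambda\Big(8-\frac{3\lambda}4\Big).
\end{equation}

\textbf{(iii) The case $L=1$.} Take $b=3\lambda/5$ and
\[
w(x)=\frac{x(5x-3\lambda)^2}{4\lambda^3}.
\]
Then $w(\lambda)=1$, and $0\le w\le w(\lambda/5)=1/5<\mu$ on $[0,b]$.

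If $\eps=1/13$ and $\lambda=4$, then $x_*>6.88$ and $w(x_*)>w(6.88)>13=W(x_*)$.

If $\eps=256\rho^4$, then $x_*\ge8-\lambda/2$. Hence \eqref{defrho} and $\rho<0.172$ give
\[
(1+\rho)^4(5x_*-3\lambda)\ge(1+\rho)^4\Big(40-\frac{11\lambda}2\Big)=8\,(5-2\rho-14\rho^2-2\rho^3+5\rho^4)\ge32 .
\]
Therefore, by \eqref{Wbound},
\[
s^2w(x_*)=\lambda x_*\Big(\frac{(1+\rho)^4(5x_*-3\lambda)}{32}\Big)^2\ge\lambda\Big(8-\frac\lambda2\Big)\ge s^2W(x_*).
\]

\textbf{(iv) The case $L\ge2$.} Here $\eps=256\rho^{2L+2}$. Let $k=2L+1$ and
\[
w(x)=\frac\mu2\Big(1+T_k\Big(\frac{2x}b-1\Big)\Big),
\]
where $b\in(0,\lambda)$ is determined by $w(\lambda)=1$. Such a $b$ exists because $\mu<1$. All zeros of $w$ lie in $[0,b]$, and $0\le w\le\mu$ there.

Put $\alpha(x):=\operatorname{arcosh}(2x/\lambda-1)$. Then $\mathrm e^{\alpha(8)}=1/\rho$ and $\alpha'(x)=(x(x-\lambda))^{-1/2}$. We have $s\le64\rho^3<0.33$ and $ks\le320\rho^3<1.65$. Hence $\alpha'<1/5$ on $[x_*,8]$, and
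\[
w(x_*)\ge\frac\mu4\,\mathrm e^{k\alpha(x_*)}\ge\frac\mu4\,\rho^{-k}\mathrm e^{-0.33}\ge\frac\mu6\,\rho^{-k}.
\]
With $s^2=4096\rho^{k+1}$ and $\rho\ge\lambda/32$, it follows that
\[
s^2w(x_*)\ge\frac{64}3\,\mu\lambda=\lambda\Big(\frac{64}3-\lambda^2\Big)\ge\lambda\Big(8-\frac{3\lambda}4\Big).
\]
The last step uses $\lambda^2-3\lambda/4\le13$ for $0<\lambda\le4$. Together with \eqref{Wbound}, this proves \eqref{wcond}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP79} I.~Babu\v ska, R.~B. Kellogg and J.~Pitk\"aranta, \emph{Direct and inverse error estimates for finite elements with mesh refinements}, Numer. Math. \textbf{33} (1979).

\bibitem{BD76} G.~A. Baker and V.~A. Dougalis, \emph{The effect of quadrature errors on finite element approximations for second order hyperbolic equations}, SIAM J. Numer. Anal. \textbf{13} (1976).

\bibitem{BM26} T.~Buchholz and R.~Maier, \emph{Domain splitting with localized implicit prediction for wave equations}, arXiv:2609.13822 (2026).

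\bibitem{CH22} C.~Carle and M.~Hochbruck, \emph{Error analysis of multirate leapfrog-type methods for second-order semilinear ODEs}, SIAM J. Numer. Anal. \textbf{60} (2022).

\bibitem{CH24} C.~Carle and M.~Hochbruck, \emph{Error analysis of second-order local time integration methods for discontinuous Galerkin discretizations of linear wave equations}, Math. Comp. \textbf{93} (2024).

\bibitem{CHS20} C.~Carle, M.~Hochbruck and A.~Sturm, \emph{On leapfrog-Chebyshev schemes}, SIAM J. Numer. Anal. \textbf{58} (2020).

\bibitem{CI21} J.~Chabassier and S.~Imperiale, \emph{Construction and convergence analysis of conservative second order local time discretisation for linear wave equations}, ESAIM Math. Model. Numer. Anal. \textbf{55} (2021).

\bibitem{CJRT01} G.~Cohen, P.~Joly, J.~E. Roberts and N.~Tordjman, \emph{Higher order triangular finite elements with mass lumping for the wave equation}, SIAM J. Numer. Anal. \textbf{38} (2001).

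\bibitem{CFJ03} F.~Collino, T.~Fouquet and P.~Joly, \emph{A conservative space-time mesh refinement method for the 1-D wave equation. Part I: Construction}, Numer. Math. \textbf{95} (2003).

\bibitem{DMS84} S.~Demko, W.~F. Moss and P.~W. Smith, \emph{Decay rates for inverses of band matrices}, Math. Comp. \textbf{43} (1984).

\bibitem{DG09} J.~Diaz and M.~J. Grote, \emph{Energy conserving explicit local time stepping for second-order wave equations}, SIAM J. Sci. Comput. \textbf{31} (2009).

\bibitem{GolMeu10} G.~H. Golub and G.~Meurant, \emph{Matrices, Moments and Quadrature with Applications}, Princeton University Press, 2010.

\bibitem{GMS18} M.~J. Grote, M.~Mehlin and S.~A. Sauter, \emph{Convergence analysis of energy conserving explicit local time-stepping methods for the wave equation}, SIAM J. Numer. Anal. \textbf{56} (2018).

\bibitem{GMS21} M.~J. Grote, S.~Michel and S.~A. Sauter, \emph{Stabilized leapfrog based local time-stepping method for the wave equation}, Math. Comp. \textbf{90} (2021); arXiv:2005.13350.

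\bibitem{GMS24} M.~J. Grote, S.~R.~J. Michel and S.~A. Sauter, \emph{Explicit local time-stepping for the inhomogeneous wave equation with optimal convergence}, arXiv:2409.18085 (2024).

\bibitem{GM12} M.~J. Grote and T.~Mitkova, \emph{Explicit local time-stepping methods for time-dependent wave propagation}, arXiv:1205.0654 (2012).

\bibitem{HS25} M.~Hochbruck and M.~Scheifinger, \emph{Local time-integration for Friedrichs' systems}, arXiv:2503.05282 (2025).

\bibitem{HS16} M.~Hochbruck and A.~Sturm, \emph{Error analysis of a second-order locally implicit method for linear Maxwell's equations}, SIAM J. Numer. Anal. \textbf{54} (2016).

\bibitem{MS15} F.~L. M\"uller and C.~Schwab, \emph{Finite elements with mesh refinement for wave equations in polygons}, J. Comput. Appl. Math. \textbf{283} (2015).

\bibitem{Pip06} S.~Piperno, \emph{Symplectic local time-stepping in non-dissipative DGTD methods applied to wave propagation problems}, ESAIM Math. Model. Numer. Anal. \textbf{40} (2006).

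\bibitem{Riv90} T.~J. Rivlin, \emph{Chebyshev Polynomials}, 2nd ed., Wiley, 1990.

\bibitem{Ver11} J.~G. Verwer, \emph{Component splitting for semi-discrete Maxwell equations}, BIT \textbf{51} (2011).

\end{thebibliography}

\end{document}
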